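\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sa}{\mathrm{Sa}}
\newcommand{\sn}{\mathrm{SN}}
\newcommand{\ruc}{\mathrm{RUC}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ib}{\mathrm{ib}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Ambitability at $\aleph_\omega$ and Dynamical Property (T)}
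\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pachl asked whether every topological group is precompact or ambitable, and singled out the $\aleph_\omega$-bounded groups as the first open case. We settle this case for all metrizable groups, and more generally for all groups whose invariance number is less than $\aleph_\omega$. The proof is in ZFC and reaches every cardinal below $\aleph_{\omega^2}$. For these groups, it determines the topological centres of the Samuel compactification and of the dual of the right uniformly continuous functions. We also show that an arbitrary topological group has Zucker's Dynamical Property (T), or its weak variant, iff it is precompact.
\end{abstract}

\section{Introduction}

A topological group $G$ is \emph{ambitable} if every bounded, uniformly equicontinuous set of functions on $G$ lies in the orbit closure of a single bounded right uniformly continuous function. This is the analog for topological groups of the fact that the Bernoulli shift of an infinite discrete group has a dense orbit. The notion was introduced by Pachl \cite{Pachl}, following the factorization theorems of Neufang \cite{Neufang} and Ferri and Neufang \cite{FN}. It governs several basic questions about the Samuel compactification $\sa(G)$. If $G$ is ambitable, then the topological centre theorems proved for locally compact groups by Lau \cite{Lau} and Lau and Pym \cite{LP} extend to $G$. Moreover, $\sa(G)$ then has more than one minimal subflow. Whether this holds for every non-precompact group was asked by Barto\v{s}ov\'a \cite{Bartosova}, and the question reappears in Zucker's work on ultracoproducts and weak containment of flows \cite{Zucker}.

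Precompact groups are never ambitable, and Pachl asked whether all other groups are. To describe the difficulty, write $\cov(U)$ for the least number of right translates of an identity neighborhood $U$ which cover $G$, and let $\ib(G)$ be the least infinite cardinal bounding all of these numbers. When some $\cov(U)$ equals $\ib(G)$, there is enough room in $G$ to give each finite piece of each function its own separate location, and $G$ is ambitable. In this way, Pachl showed that every locally $\aleph_n$-bounded group is precompact or ambitable, and he left open the case of $\aleph_\omega$-bounded groups. Here the supremum need not be attained, and at every scale there may be more pieces to place than there are locations. The same attainment hypothesis appears in \cite{FNP}. Recently, Pachl \cite{Pachl26} showed that one particular metrizable abelian group for which it fails is nevertheless ambitable.

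In this paper, we treat the unattained case under a mild assumption on conjugation. We write $\inv(G)$ for the \emph{invariance number} of $G$, whose definition is recalled below. One always has $\inv(G)\leq \ib(G)$, and $\inv(G)$ is countable when $G$ is a subgroup of a product of metrizable groups (see \cite{AT}).

\begin{theorem}
\label{Thm:Main}
Suppose $\ib(G) = \nu^{+\omega}$ for some infinite cardinal $\nu$, and $\inv(G) < \ib(G)$. Then $G$ is ambitable.
\end{theorem}

\begin{cor}
\label{Cor:Main}
Suppose $G$ is locally $\aleph_\alpha$-bounded for some $\alpha< \omega^2$, and $\inv(G)< \aleph_\omega$. Then $G$ is precompact or ambitable. In particular, this holds for every metrizable group of density less than $\aleph_{\omega^2}$.
\end{cor}

This does not answer Pachl's question for all groups; the two remaining obstacles are described at the end of Section~\ref{Section:Shadows}.

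The proof gives up on placing finite sets separately. We first reduce ambitability to finding many uniformly separated \emph{thick} sets, inside which finite sets may overlap freely (Section~\ref{Section:Thick}). Such a family exists whenever some thick set is a suitable increasing union of sets which fail to be thick \emph{on the opposite side} (Section~\ref{Section:Small}). We apply this criterion three times. The first two applications show that if the desired family does not exist, then conjugation in $G$ is tightly controlled (Section~\ref{Section:Conjugates}). This control lets us pass between the two sides by inversion, and the third application then gives a contradiction (Section~\ref{Section:Shadows}).

In the last section, we turn to the two dynamical versions of Property (T) from \cite{Zucker}, where it is suggested that the weaker one might hold for all Roelcke precompact groups. With no restriction on $G$, we show that both are equivalent to precompactness.

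\subsection{Notation and conventions}

All groups are Hausdorff, and $G$ denotes a topological group with identity $e_G$. We write $\cN(G)$ for the set of all symmetric open neighborhoods of $e_G$. The letters $\kappa, \mu, \nu, \theta$ denote infinite cardinals, and $\mu^{+\omega}$ is the supremum of $\mu, \mu^+, \mu^{++},\dots$.

Given $U\in \cN(G)$, we let $\cov(U)$ be the least size of a set $P$ with $G = UP$. Conjugate neighborhoods have the same covering number. The group $G$ is \emph{$\kappa$-bounded} if $\ib(G)\leq \kappa$. It is \emph{locally $\kappa$-bounded} if some $U\in \cN(G)$ can be covered by at most $\kappa$ right translates of each $V\in \cN(G)$.

A family $\gamma\subseteq \cN(G)$ is \emph{subordinated} to $U\in \cN(G)$ if for each $x\in G$, there is $V\in \gamma$ with $xVx^{-1}\subseteq U$. Then $\inv(G)$ is the least infinite $\mu$ such that every $U\in \cN(G)$ has a subordinated family of size at most $\mu$. Any base at $e_G$ is subordinated to every $U$.

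As in \cite{Zucker}, $\sn(G)$ denotes the set of bounded continuous semi-norms on $G$. For every $U\in \cN(G)$, some $\sigma\in \sn(G)$ satisfies $\sigma\geq 1$ outside $U$. We write $\ruc(G)$ for the bounded, real-valued, right uniformly continuous functions on $G$, and we let $G$ act on functions by $(g\cdot f)(x) = f(xg)$. Given $\sigma\in \sn(G)$, we set
$$L_\sigma = \{h\colon G\to [0,1] : |h(x)-h(y)|\leq \sigma(xy^{-1}) \text{ for all } x, y\in G\}.$$
With the topology of pointwise convergence, $L_\sigma$ is a $G$-flow. Formally, $G$ is \emph{ambitable} if for each $\sigma\in \sn(G)$, there is $f\in \ruc(G)$ with $L_\sigma\subseteq \ol{G\cdot f}$, where the closure is pointwise.

Results from \cite{Pachl} and \cite{Zucker} are numbered as in the arXiv versions listed in the references.

\section{Thick sets and ambitability}
\label{Section:Thick}

\begin{defin}
A set $T\subseteq G$ is \emph{thick} if for every finite $F\subseteq G$, there is $g\in G$ with $Fg\subseteq T$. We say that $G$ \emph{$\mu$-splits} if for every subgroup $H\leq G$ with $|H|\leq \mu$, there are $V\in \cN(G)$ and thick sets $\la T_i: i< \mu\ra$ such that $T_iH = T_i$ for each $i<\mu$ and the sets $VT_i$ are pairwise disjoint.
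\end{defin}

Given such a family, pick $\tau\in \sn(G)$ with $\tau\geq 1$ outside $V$, and set
\begin{equation}
\label{Eq:Bumps}
\varphi_i(x) = \max\Big\{0,\ 1-\inf_{z\in T_i}\tau(xz^{-1})\Big\}.
\end{equation}
Then $\varphi_i\in L_\tau$ equals $1$ on $T_i$ and vanishes outside $VT_i$. Note that a uniformly bounded, uniformly equicontinuous family of functions with disjoint supports has its sum in $\ruc(G)$, since at most two summands matter at any two points.

The next proof builds the required function one scale at a time, as is done for a specific group in \cite{Pachl26}. The role of $H$ is to let us move a finite set into $T_i$ while moving each of its points only slightly.

\begin{prop}
\label{Prop:Split_Ambitable}
Suppose that for every $W\in \cN(G)$, there is $\mu\geq \cov(W)$ such that $G$ $\mu$-splits. Then $G$ is ambitable.
\end{prop}

\begin{proof}
Fix $\sigma\in \sn(G)$. Call $f\in \ruc(G)$ \emph{$\epsilon$-universal} if for every $h\in L_\sigma$ and finite $F\subseteq G$, there is $g\in G$ with $|f(xg)-h(x)|\leq \epsilon$ for all $x\in F$. We show that if $f$ is $\epsilon$-universal, then there is an $(\epsilon/2)$-universal $f'$ with $\|f'-f\|\leq 2\epsilon$. This suffices. Starting from the $1$-universal function $0$, we get a uniformly convergent sequence whose limit is $\epsilon$-universal for every $\epsilon>0$.

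Set $\eta = \epsilon/4$. Find $U\in \cN(G)$ such that $\sigma(u)\leq \eta/4$ and $|f(ux)-f(x)|\leq \eta$ for all $u\in U$ and $x\in G$. Find $W\in \cN(G)$ with $W^4\subseteq U$, let $\mu\geq \cov(W)$ be such that $G$ $\mu$-splits, and write $G = WP$ with $|P|\leq \mu$.

For each finite $P_0\subseteq P$, choose finitely many members of $L_\sigma$ such that every member of $L_\sigma$ is within $\eta/2$ of one of them on $P_0$, and therefore within $\eta$ of it on $WP_0$. List all of the chosen functions as $\la h_i: i< \mu\ra$, allowing repetitions. Every member of $L_\sigma$ is then within $\eta$ of some $h_i$ on any given finite set.

\begin{claim}
There is $H\leq G$ with $|H|\leq \mu$ such that whenever $T = TH$ is thick and $E\subseteq G$ is finite, there is $w\in G$ with $yw\in T\cap Uy$ for every $y\in E$.
\end{claim}

\begin{proof}[Proof of claim]
For each finite $P_0\subseteq P$, the sets $\bigcap_{p\in P_0} p^{-1}W\pi(p)$, where $\pi\colon P_0\to P$, cover $G$. Choose a point from each non-empty set of this form, and let $H$ be generated by all points chosen as $P_0$ varies. Given $T$ and $E$, find a finite $P_0\subseteq P$ with $E\subseteq WP_0$, and find $a\in G$ with $Ea\subseteq T$. Let $c\in H$ lie in a common member of the cover for $P_0$ with $a$, and set $w = ac^{-1}$. Then $Ew\subseteq T$. For $p\in P_0$ we have $pwp^{-1}\in W^2$, so for $y\in E$ we have $ywy^{-1}\in W^4\subseteq U$.
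\end{proof}

Let $\la T_i: i< \mu\ra$ witness $\mu$-splitting for $H$, and let $\varphi_i$ be as in (\ref{Eq:Bumps}). Let $u_i$ be the truncation of $h_i-f$ to the interval $[-2\epsilon, 2\epsilon]$, and set
$$f' = f+\sum_{i< \mu}\varphi_iu_i.$$
Then $f'\in \ruc(G)$ and $\|f'-f\|\leq 2\epsilon$.

Fix $h\in L_\sigma$ and a finite $F\subseteq G$, and find $g$ as given by the $\epsilon$-universality of $f$. Set $E = Fg$ and $h' = g^{-1}\cdot h\in L_\sigma$, so that $|f-h'|\leq \epsilon$ on $E$. Find $i<\mu$ with $|h_i-h'|\leq \eta$ on $E$, and apply the claim to $T_i$ and $E$ to obtain $w$. For $y\in E$, we have
$$|h_i(yw)-h'(y)|\leq 2\eta \quad\text{and}\quad |f(yw)-h'(y)|\leq \epsilon+\eta.$$
Hence $|h_i(yw)-f(yw)|\leq 2\epsilon$, and as $yw\in T_i$, we get $f'(yw) = h_i(yw)$. Thus $|f'(xgw)-h(x)|\leq 2\eta = \epsilon/2$ for every $x\in F$.
\end{proof}

Splitting also produces minimal subflows directly.

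\begin{prop}
\label{Prop:Many_Minimal}
If $G$ $\mu$-splits, then $\sa(G)$ has at least $2^{2^\mu}$ minimal subflows.
\end{prop}

\begin{proof}
Let $\la T_i: i< \mu\ra$ witness $\mu$-splitting for the trivial subgroup. Given $i<\mu$, choose $g_F$ with $Fg_F\subseteq T_i$ for each finite $F\subseteq G$. If $p\in \sa(G)$ is a cluster point of the net $(g_F)$, then $X_i := \ol{Gp}$ is a subflow contained in $\ol{T_i}$. For each $\cU\in \beta\mu$, form the subflow
$$X_\cU = \bigcap_{I\in \cU}\ol{\bigcup_{i\in I}X_i}.$$
Given $I\subseteq \mu$, the continuous extension of $\sum_{i\in I}\varphi_i$ to $\sa(G)$ equals $1$ on $X_\cU$ if $I\in \cU$, and equals $0$ on $X_\cU$ otherwise. So the subflows $X_\cU$ are pairwise disjoint, and each contains a minimal one.
\end{proof}

\section{Large and small sets}
\label{Section:Small}

To build separated thick sets by recursion, we must move every finite set off the part of $G$ which has already been used. There may be far more finite sets than stages in the recursion, so we need a small stock of translations which serves all finite sets at once. The obstruction to this is thickness on the opposite side.

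\begin{defin}
A set $A\subseteq G$ is \emph{$\nu$-large} if for every $Q\subseteq G$ with $|Q|\leq \nu$, there is $x\in G$ with $xQ\subseteq A$. We call $A$ \emph{$\nu$-small} if there is no $S\subseteq G$ with $|S|\leq \nu$ such that $AS$ is $\nu$-large.
\end{defin}

If $A$ is $\nu$-small and $|S|\leq \nu$, then every subset of $AS$ is $\nu$-small. The induction in the next lemma is in the spirit of B.~H.~Neumann's lemma on coverings by cosets; compare Lemma~3.2 of \cite{Pachl}.

\begin{lemma}
\label{Lem:Avoid}
If $A$ is $\nu$-small, then there is $Q\subseteq G$ with $|Q|\leq \nu$ such that for every finite $F\subseteq G$, some $q\in Q$ satisfies $Fq\cap A = \emptyset$.
\end{lemma}

\begin{proof}
We find sets $Q_k$ of size at most $\nu$ which work whenever $|F| = k$, and we take their union. Set $Q_0 = \{e_G\}$. Given $Q_k$, the set $AQ_k^{-1}$ is not $\nu$-large. Let $Q'$ witness this, and set $Q_{k+1} = Q'Q_k$. Suppose $F = F_0\cup \{x\}$ with $|F_0| = k$. First find $q'\in Q'$ with $xq'\notin AQ_k^{-1}$, then find $q\in Q_k$ with $F_0q'q\cap A = \emptyset$. Then $Fq'q\cap A = \emptyset$.
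\end{proof}

\begin{lemma}
\label{Lem:Nbhd_Small}
If $U\in \cN(G)$ and $\cov(U^2) > \nu$, then $U$ is $\nu$-small.
\end{lemma}

\begin{proof}
Given $S$ with $|S|\leq \nu$, pick $y\notin U^2S$, and set $Q = \{e_G\}\cup S^{-1}y$. Suppose $xQ\subseteq US$. Then $x\in Us$ for some $s\in S$, so $xs^{-1}y\in Uy\cap US$. This contradicts the choice of $y$.
\end{proof}

The following is our criterion for splitting. Sums of cardinals are cardinal sums.

\begin{prop}
\label{Prop:Chain}
Let $\mu\leq \nu$, let $\lambda$ be a non-zero ordinal, and let $\la Y_\alpha: \alpha< \lambda\ra$ be an increasing sequence of subsets of $G$ whose union is thick. Suppose there is $V\in \cN(G)$ such that $V^2Y_\alpha$ is $(\nu+|\alpha|)$-small for every $\alpha< \lambda$. Then $G$ $\mu$-splits.
\end{prop}

\begin{proof}
Fix $H\leq G$ with $|H|\leq \mu$, and order $\lambda\times \mu$ lexicographically. We recursively choose sets $Q_{\alpha, i}\subseteq G$ of size at most $\nu+|\alpha|$. At stage $(\alpha, i)$, the set
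$$S_{\alpha, i} = \bigcup_{(\beta, j)< (\alpha, i)} Q_{\beta, j}H$$
has size at most $\nu+|\alpha|$. Hence $A_{\alpha, i} := V^2Y_\alpha S_{\alpha, i}$ is $(\nu+|\alpha|)$-small. Let $Q_{\alpha, i}$ be given by Lemma~\ref{Lem:Avoid} applied to $A_{\alpha, i}$. Now set
$$T_{\alpha, i} = (Y_\alpha Q_{\alpha, i}H)\setminus A_{\alpha, i} \quad \text{and}\quad T_i = \bigcup_{\alpha< \lambda}T_{\alpha, i}.$$
Since $A_{\alpha, i}H = A_{\alpha, i}$, we have $T_iH = T_i$. If $(\beta, j)< (\alpha, i)$, then $V^2T_{\beta, j}\subseteq A_{\alpha, i}$, so $VT_{\beta, j}\cap VT_{\alpha, i} = \emptyset$. Thus the sets $VT_i$ are pairwise disjoint.

To see that $T_i$ is thick, fix a finite $F\subseteq G$. Find $g\in G$ and $\alpha< \lambda$ with $Fg\subseteq Y_\alpha$, and then $q\in Q_{\alpha, i}$ with $Fgq\cap A_{\alpha, i} = \emptyset$. We have $Fgq\subseteq T_{\alpha, i}$.
\end{proof}

\section{Conjugates of neighborhoods}
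\label{Section:Conjugates}

The assumption $\inv(G)\leq \mu$ bounds the conjugates of a neighborhood from below by $\mu$ fixed neighborhoods. We now show that unless $G$ $\mu$-splits, conjugates are also bounded from above.

\begin{prop}
\label{Prop:Upper}
Suppose $\inv(G)\leq \mu$ and $G$ does not $\mu$-split. Then for every $U\in \cN(G)$, there are $V\in \cN(G)$ and $P\subseteq G$ with $|P|\leq \mu$ such that
$$\forall x\in G\ \exists p\in P\ \big(x^{-1}Vx\subseteq p^{-1}Up\big).$$
\end{prop}

\begin{proof}
Fix $U$, and for $V\in \cN(G)$, write $D(V) = \{x\in G: x^{-1}Vx\subseteq U\}$. Observe that
$$x\in D(V)p \iff x^{-1}Vx\subseteq p^{-1}Up.$$
Let $\lambda$ be the least cardinal such that $G = D(V)P$ for some $V\in \cN(G)$ and some $P$ of size $\lambda$. This exists since $e_G\in D(U)$. Towards a contradiction, suppose $\lambda> \mu$. Fix such $V$ and $P = \{p_\alpha: \alpha< \lambda\}$, and find $W\in \cN(G)$ with $W^5\subseteq V$. Then $W^2D(V)\subseteq D(W)$.

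\begin{claim}
If $\mu\leq \nu< \lambda$, then $D(W)$ is $\nu$-small.
\end{claim}

\begin{proof}[Proof of claim]
Fix $S$ with $|S|\leq \nu$, and let $\gamma$ be a family of size at most $\mu$ subordinated to $W$. By the minimality of $\lambda$, we can pick $q_{N}\notin D(N)S$ for each $N\in \gamma$. We check that $\{q_N: N\in \gamma\}$ witnesses that $D(W)S$ is not $\nu$-large. Given $x\in G$, find $N\in \gamma$ with $N\subseteq x^{-1}Wx$. If $xq_N\in D(W)s$ for some $s\in S$, then
$$q_N^{-1}Nq_N\subseteq (xq_N)^{-1}W(xq_N)\subseteq s^{-1}Us.$$
This says that $q_N\in D(N)s$, contrary to the choice of $q_N$.
\end{proof}

Set $Y_\alpha = D(V)\{p_\beta: \beta\leq \alpha\}$ for $\alpha<\lambda$. These sets increase to $G$, and by the claim, $W^2Y_\alpha$ is $(\mu+|\alpha|)$-small. By Proposition~\ref{Prop:Chain}, $G$ $\mu$-splits, a contradiction.
\end{proof}

The upper bound in turn improves the lower bound, by letting us choose subordinated families whose members have bounded covering numbers.

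\begin{prop}
\label{Prop:Lower}
Suppose $\inv(G)\leq \mu$ and $G$ does not $\mu$-split. Let $\kappa$ have countable cofinality, with $\cov(N)< \kappa$ for every $N\in \cN(G)$. Then every $U\in \cN(G)$ has a subordinated family $\gamma$ with $|\gamma|\leq \mu$ and $\sup_{N\in \gamma}\cov(N)< \kappa$.
\end{prop}

\begin{proof}
Suppose $U$ has no such family. Let $V$ and $P$ be given by Proposition~\ref{Prop:Upper} applied to $U$. Find $W\in \cN(G)$ with $W^5\subseteq V$, and let $\delta$ be a family of size at most $\mu$ subordinated to $W$. Fix cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$, and set
$$\delta_n = \{N\in \delta: \cov(N)\leq \kappa_n\}, \qquad Y_n = \{x\in G: \exists N\in \delta_n\ (xNx^{-1}\subseteq W)\}.$$
The sets $Y_n$ increase to $G$. By Proposition~\ref{Prop:Chain}, we reach a contradiction once we show that each $W^2Y_n$ is $\mu$-small.

Fix $n<\omega$ and $S$ with $|S|\leq \mu$, and set $\gamma = \{s^{-1}Ns: N\in \delta_n,\ s\in S\}$. Then
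\begin{equation}
\label{Eq:Seen}
\forall z\in W^2Y_nS\ \exists M\in \gamma\ \big(zMz^{-1}\subseteq V\big).
\end{equation}
The family $\gamma$ has size at most $\mu$ and its covering numbers are at most $\kappa_n$, so it is not subordinated to $U$. Pick $y\in G$ with $yMy^{-1}\not\subseteq U$ for every $M\in \gamma$. We check that $P^{-1}y$ witnesses that $W^2Y_nS$ is not $\mu$-large. Given $x\in G$, find $p\in P$ with $x^{-1}Vx\subseteq p^{-1}Up$. If $xp^{-1}y\in W^2Y_nS$, then (\ref{Eq:Seen}) gives $M\in \gamma$ with
$$yMy^{-1}\subseteq px^{-1}Vxp^{-1}\subseteq U,$$
contrary to the choice of $y$.
\end{proof}

The inverse of a $\mu$-large set is thick. However, the inverse of $VA$ is $A^{-1}V$, where the neighborhood sits on the wrong side for our purposes. Proposition~\ref{Prop:Upper} allows us to move it back.

\begin{prop}
\label{Prop:Inversion}
Suppose $\inv(G)\leq \mu$ and $G$ does not $\mu$-split. For every $V_0\in \cN(G)$, there is $\cV\subseteq \cN(G)$ with $|\cV|\leq \mu$ such that the following holds for all $A\subseteq G$: if $VA$ is $\mu$-large for every $V\in \cV$, then $V_0A^{-1}$ is thick.
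\end{prop}

\begin{proof}
Let $\gamma$ be a family of size at most $\mu$ which is subordinated to $V_0$ and closed under finite intersections. For each $W\in \gamma$, let $V_W$ and $P_W$ be given by Proposition~\ref{Prop:Upper} applied to $W$. Set $\cV = \{V_W: W\in \gamma\}$.

Suppose $VA$ is $\mu$-large for every $V\in \cV$, and fix a finite $F\subseteq G$. Find $W\in \gamma$ with $yWy^{-1}\subseteq V_0$ for all $y\in F$. Find $x\in G$ with $xP_W^{-1}F^{-1}\subseteq V_WA$, and then $p\in P_W$ with $x^{-1}V_Wx\subseteq p^{-1}Wp$. Setting $g = px^{-1}$, we have
$$gV_Wg^{-1}\subseteq W \quad \text{and}\quad Fg\subseteq A^{-1}V_W.$$
Given $y\in F$, find $v\in V_W$ with $ygv\in A^{-1}$. As $(yg)v(yg)^{-1}\in yWy^{-1}\subseteq V_0$, we have $ygv\in V_0yg$, so $yg\in V_0A^{-1}$. Thus $Fg\subseteq V_0A^{-1}$.
\end{proof}

\section{Shadows}
\label{Section:Shadows}

To use Proposition~\ref{Prop:Inversion}, we need a notion of being close to a set which respects both translation and inversion. The sets $UL$ do not respect inversion. We repair this by asking for closeness in finitely many conjugates of $U$ at a time.

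\begin{defin}
Given $U\in \cN(G)$ and $L\subseteq G$, the \emph{$U$-shadow} of $L$ is
$$\sh_U(L) = \{z\in G: \forall \text{ finite } K\subseteq G\ \exists s\in L\ \forall k\in K\ (kzs^{-1}k^{-1}\in U)\}.$$
Given $S\subseteq G$, we set $\sh_U^\mu(S) = \bigcup\{\sh_U(L): L\subseteq S,\ |L|\leq \mu\}$.
\end{defin}

\begin{lemma}
\label{Lem:Shadows}
Let $U\in \cN(G)$ and $S, S'\subseteq G$.
\begin{enumerate}
\item
$\sh_U^\mu(S)\subseteq US$.
\item
$\sh_U^\mu(S)S'\subseteq \sh_U^\mu(SS')$.
\item
$\sh_U^\mu(S)^{-1} = \sh_U^\mu(S^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, take $K = \{e_G\}$. For $(2)$, note that $\sh_U(L)g = \sh_U(Lg)$. For $(3)$, suppose $z\in \sh_U(L)$ and $K\subseteq G$ is finite. Applying the definition to $Kz^{-1}$, we find $s\in L$ with $ks^{-1}zk^{-1}\in U$ for every $k\in K$. Taking inverses, $kz^{-1}sk^{-1}\in U$ for every $k\in K$. Hence $z^{-1}\in \sh_U(L^{-1})$. The reverse inclusion follows by symmetry.
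\end{proof}

\begin{lemma}
\label{Lem:Shadow_Cover}
Let $U, W\in \cN(G)$ satisfy $W^2\subseteq U$, and let $\mu\leq \theta$. Suppose $W$ has a subordinated family $\gamma$ with $|\gamma|\leq \mu$ and $\cov(N)\leq \theta$ for every $N\in \gamma$. Then $G = \sh_U^\mu(S)$ for some $S$ with $|S|\leq \theta$.
\end{lemma}

\begin{proof}
For each finite $\gamma_0\subseteq \gamma$, cover $G$ by at most $\theta$ non-empty sets of the form $\bigcap_{N\in \gamma_0}Np_N$, and choose a point from each. Let $S$ be the set of all points chosen as $\gamma_0$ varies.

Fix $z\in G$. For each finite $\gamma_0\subseteq \gamma$, there is $s(\gamma_0)\in S$ with $z\,s(\gamma_0)^{-1}\in N^2$ for every $N\in \gamma_0$. The set $L$ of these points has size at most $\mu$. Given a finite $K\subseteq G$, choose $N_k\in \gamma$ with $kN_kk^{-1}\subseteq W$ for each $k\in K$, and set $s = s(\{N_k: k\in K\})$. Then $kzs^{-1}k^{-1}\in W^2\subseteq U$ for every $k\in K$. Hence $z\in \sh_U(L)$.
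\end{proof}

\begin{theorem}
\label{Thm:Splitting}
Suppose that $\inv(G)\leq \mu< \ib(G)$ and that $\cov(N)< \mu^{+\omega}$ for every $N\in \cN(G)$. Then $G$ $\mu$-splits.
\end{theorem}

\begin{proof}
Towards a contradiction, suppose not. As $\mu<\ib(G)$, we can find $U\in \cN(G)$ with $\cov(U^8)> \mu$. Write $\sh$ for $\sh_U^\mu$. By Proposition~\ref{Prop:Lower} with $\kappa = \mu^{+\omega}$, followed by Lemma~\ref{Lem:Shadow_Cover}, there is $\theta$ with $\mu\leq \theta< \mu^{+\omega}$ such that $G = \sh(S)$ for some $S$ of size at most $\theta$.

For $V\in \cN(G)$, let $\lambda(V)$ be the least cardinal $\lambda\geq \mu$ such that $V\,\sh(S)$ is thick for some $S$ with $|S|\leq \lambda$. Then $\mu\leq \lambda(V)\leq \theta$, and shrinking $V$ cannot decrease $\lambda(V)$. There are only finitely many cardinals between $\mu$ and $\theta$, so $\lambda(V)$ attains a maximum value $\lambda$ at some $V_0\subseteq U$.

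First suppose $\lambda = \mu$. By Lemma~\ref{Lem:Shadows}(1), there is $S$ with $|S|\leq \mu$ such that $Y_0 := U^2S$ is thick. By Lemma~\ref{Lem:Nbhd_Small}, $U^2Y_0 = U^4S$ is $\mu$-small. Applying Proposition~\ref{Prop:Chain} to the one-term sequence $\la Y_0\ra$ shows that $G$ $\mu$-splits.

So we have $\lambda = \nu^+$ for some $\nu\geq \mu$.

\begin{claim}
There is $V\in \cN(G)$ such that $V\,\sh(S)$ is $\nu$-small whenever $|S|\leq \nu$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not, and let $\cV$ be given by Proposition~\ref{Prop:Inversion} applied to $V_0$. By Lemma~\ref{Lem:Shadows}(2), for each $V\in \cV$ there is $S_V$ with $|S_V|\leq \nu$ such that $V\,\sh(S_V)$ is $\nu$-large, and hence $\mu$-large. Set $S = \bigcup_{V\in \cV}S_V$. Then $|S|\leq \nu$, and $V\,\sh(S)$ is $\mu$-large for every $V\in \cV$. By Proposition~\ref{Prop:Inversion} and Lemma~\ref{Lem:Shadows}(3), the set $V_0\,\sh(S^{-1})$ is thick. This contradicts $\lambda(V_0) = \nu^+$.
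\end{proof}

Let $V$ be as in the claim, and find $W\in \cN(G)$ with $W^3\subseteq V$. Since $\lambda$ is the maximum value, $\lambda(W)\leq \nu^+$. So there is $S = \{s_\alpha: \alpha< \nu^+\}$ with $W\,\sh(S)$ thick. For $\alpha< \nu^+$, set
$$Y_\alpha = W\,\sh(\{s_\beta: \beta\leq \alpha\}).$$
Every subset of $\nu^+$ of size at most $\mu$ is bounded, so the sets $Y_\alpha$ increase to $W\,\sh(S)$. By the claim, each $W^2Y_\alpha$ is $\nu$-small. By Proposition~\ref{Prop:Chain}, $G$ $\mu$-splits, a contradiction.
\end{proof}

To finish, we combine this with the known result for the attained case.

\begin{fact}[\cite{Pachl}, Theorem~4.4]
\label{Fact:Attained}
If $G$ is locally $\kappa$-bounded and $\cov(U)\geq \kappa$ for some $U\in \cN(G)$, then $G$ is ambitable.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Write $\kappa = \ib(G) = \nu^{+\omega}$. By Fact~\ref{Fact:Attained}, we may assume that $\cov(N)< \kappa$ for every $N\in \cN(G)$. Whenever $\nu+\inv(G)\leq \mu< \kappa$, we have $\mu^{+\omega} = \kappa$, so $G$ $\mu$-splits by Theorem~\ref{Thm:Splitting}. These $\mu$ are cofinal in $\kappa$, so Proposition~\ref{Prop:Split_Ambitable} applies.
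\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
Suppose $G$ is not precompact. By Fact~\ref{Fact:Attained}, we may assume that every covering number is less than both $\aleph_\alpha$ and $\ib(G)$. Some covering number is infinite, so $\ib(G)$ is an uncountable limit cardinal which is at most $\aleph_\alpha$. Hence $\ib(G) = (\aleph_{\omega\cdot k})^{+\omega}$ for some $k< \omega$, and Theorem~\ref{Thm:Main} applies. For the last statement, note that the density of $G$ bounds $\ib(G)$.
\end{proof}

Recall that the \emph{topological centre} of a right topological semigroup is the set of $p$ for which $q\mapsto pq$ is continuous. A member of $\ruc(G)^*$ is a \emph{uniform measure} if it is continuous on each $L_\sigma$.

\begin{cor}
Let $G$ be a non-precompact group satisfying the hypotheses of Theorem~\ref{Thm:Main} or Corollary~\ref{Cor:Main}.
\begin{enumerate}
\item
The topological centre of the convolution algebra $\ruc(G)^*$, with the weak$^*$ topology, is the space of uniform measures.
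\item
The topological centre of $\sa(G)$ is the right completion of $G$.
\item
$\sa(G)$ has at least $2^{\aleph_0}$ minimal subflows. If no covering number equals $\ib(G)$, then it has at least $2^{2^\mu}$ minimal subflows for every $\mu< \ib(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
Items $(1)$ and $(2)$ hold for every ambitable group by Corollary~5.4 of \cite{Pachl}. For $(3)$, ambitability gives a factor of $\sa(G)$ containing every constant function with value in $[0,1]$. These are fixed points, and their preimages are disjoint subflows. The second statement follows from Theorem~\ref{Thm:Splitting} and Proposition~\ref{Prop:Many_Minimal}.
\end{proof}

The two hypotheses of Theorem~\ref{Thm:Main} play different roles. The bound on $\inv(G)$ supplies the small sets of witnesses used in Section~\ref{Section:Conjugates}. The form of $\ib(G)$ ensures that the function $\lambda(V)$ attains its maximum, and does so at $\mu$ or at a successor cardinal. For larger groups, we have not ruled out that $\lambda(V)$ increases to a singular cardinal as $V$ shrinks. The first cases beyond our argument are therefore the following.

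\begin{que}
Is every group with $\inv(G) = \ib(G) = \aleph_\omega$ ambitable? Is every metrizable group of density $\aleph_{\omega^2}$ ambitable?
\end{que}

\section{Dynamical Property (T)}

We recall the relevant notions from \cite{Zucker}. Given a $G$-flow $X$ and an ultrafilter $\cU$ on a set $I$, consider the uniformly bounded tuples $(p_i)_{i\in I}$ of continuous functions on $X$ for which some $\sigma\in \sn(G)$ satisfies $|p_i(gx)-p_i(x)|\leq \sigma(g)$ for all $i$, $g$, and $x$. Modulo the tuples whose norms tend to $0$ along $\cU$, these form the algebra of continuous functions on a $G$-flow, the \emph{ultracopower} $\Sigma_\cU^GX$. Ultracoproducts of tuples of flows are defined in the same way. The flow $X$ \emph{weakly contains} the factors of its ultracopowers.

\begin{defin}[\cite{Zucker}, Definition~9.1]
A $G$-flow is \emph{topologically ergodic} if all of its invariant continuous functions are constant. The group $G$ has \emph{Dynamical Property (T)} if in every $G$-flow, the topologically ergodic subflows form a Vietoris closed set, or equivalently, if ultracoproducts preserve topological ergodicity. It has \emph{weak Dynamical Property (T)} if no topologically ergodic flow weakly contains a flow with more than one point on which $G$ acts trivially.
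\end{defin}

It is shown in \cite{Zucker} that compact groups have the first property, that non-compact Polish groups fail the first, and that non-compact locally compact groups fail the second. The argument for Polish groups glues together copies of a topologically ergodic flow with two fixed points, obtained from two minimal subflows of $\sa(G)$. We use the same gluing idea with two changes. We start from $L_\sigma$, which can be made topologically ergodic without knowing that it has a dense orbit, and we glue infinitely many copies into a single flow.

\begin{fact}[Uspenskij; see \cite{Pachl}, Theorem~3.3]
\label{Fact:Uspenskij}
If $G$ is not precompact, then there is $U\in \cN(G)$ such that $G\neq FUF'$ for all finite $F, F'\subseteq G$.
\end{fact}

\begin{theorem}
For any topological group $G$, the following are equivalent.
\begin{enumerate}
\item
$G$ is precompact.
\item
$G$ has Dynamical Property (T).
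\item
$G$ has weak Dynamical Property (T).
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow (2)$: Every $G$-flow is a flow of the compact completion of $G$, with the same subflows and the same invariant continuous functions. So this follows from the compact case, which is Proposition~9.2 of \cite{Zucker}.
\vspace{3 mm}

$(2)\Rightarrow (3)$: Factors of topologically ergodic flows are topologically ergodic.
\vspace{3 mm}

$\neg(1)\Rightarrow \neg(3)$: Let $U$ be as in Fact~\ref{Fact:Uspenskij}, and find $\sigma\in \sn(G)$ with $\sigma\geq 1$ outside $U$. We first check that $L_\sigma$ is topologically ergodic. Fix $h, h'\in L_\sigma$ and a finite $F\subseteq G$, and pick $g\notin F^{-1}UF$. Then $\sigma(xgy^{-1})\geq 1$ for all $x, y\in F$. So the function on $F\cup Fg$ given by $x\mapsto h(x)$ and $xg\mapsto h'(x)$ for $x\in F$ is well defined and $1$-Lipschitz for the pseudo-metric $\sigma(xy^{-1})$. It therefore extends to some $k\in L_\sigma$, and on $F$ we have $k = h$ and $g\cdot k = h'$. Letting $F$ grow, we see that any invariant continuous function takes the same value at $h$ and $h'$.

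Write $\mathbf{0}, \mathbf{1}\in L_\sigma$ for the constant functions, which are fixed points. Consider the subflow
$$X = \{(h_k)_{k< \omega}\in L_\sigma^\omega: \text{for all } k< \ell,\ h_k = \mathbf{1} \text{ or } h_\ell = \mathbf{0}\}.$$
Let $X_n$ consist of the points with $h_k = \mathbf{1}$ for $k< n$ and $h_k = \mathbf{0}$ for $k> n$. Each $X_n$ is isomorphic to $L_\sigma$ and meets $X_{n+1}$, and $\bigcup_n X_n$ is dense in $X$. Hence $X$ is topologically ergodic.

For $n\geq 1$, define $p_n\colon X\to [0,1]$ by
$$p_n\big((h_k)_{k<\omega}\big) = \frac{1}{n}\sum_{k< n}h_k(e_G).$$
Each point of $X$ has at most one non-constant coordinate, so $|p_n(gx)-p_n(x)|\leq \sigma(g)/n$. Thus for any non-principal ultrafilter $\cU$ on the positive integers, the tuple $(p_n)$ defines an invariant continuous function $p$ on $\Sigma_\cU^GX$. Every $p_n$ takes both of the values $0$ and $1$, so $p$ has distance at least $1/2$ from every constant. The image of $p$ is therefore a flow with more than one point and trivial action which is weakly contained in $X$.
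\end{proof}

In particular, a Roelcke precompact group which is not precompact, such as the group of all permutations of $\omega$, does not have weak Dynamical Property (T).

\begin{thebibliography}{99}

\bibitem{AT}
A.~Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, 2008.

\bibitem{Bartosova}
D.~Barto\v{s}ov\'a, \emph{Universal minimal flow in the language of near filters and its applications}, arXiv:1212.1532, 2012.

\bibitem{FN}
S.~Ferri and M.~Neufang, \emph{On the topological centre of the algebra $\mathrm{LUC}(G)^*$ for general topological groups}, J. Funct. Anal. \textbf{244} (2007), 154--171.

\bibitem{FNP}
S.~Ferri, M.~Neufang, and J.~Pachl, \emph{Minimal sets determining the topological centre of the algebra $\mathrm{LUC}(G)^*$}, arXiv:1310.7931, 2014.

\bibitem{Lau}
A.~T.-M.~Lau, \emph{Continuity of Arens multiplication on the dual space of bounded uniformly continuous functions on locally compact groups and topological semigroups}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 273--283.

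\bibitem{LP}
A.~T.-M.~Lau and J.~Pym, \emph{The topological centre of a compactification of a locally compact group}, Math. Z. \textbf{219} (1995), 567--579.

\bibitem{Neufang}
M.~Neufang, \emph{A unified approach to the topological centre problem for certain Banach algebras arising in abstract harmonic analysis}, Arch. Math. \textbf{82} (2004), 164--171.

\bibitem{Pachl}
J.~Pachl, \emph{Ambitable topological groups}, Topology Appl. \textbf{156} (2009), 2200--2208; arXiv:0803.3405v4.

\bibitem{Pachl26}
J.~Pachl, \emph{Another ambitable group}, arXiv:2606.06000, 2026.

\bibitem{Zucker}
A.~Zucker, \emph{Ultracoproducts and weak containment for flows of topological groups}, arXiv preprint, January 2024.

\end{thebibliography}

\end{document}
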